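\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Alt}{\mathfrak A_7}
\newcommand{\Sym}{\mathfrak S_7}

\begin{document}

\title[A sporadic geproci set]{Unexpected cones from reflection groups of rank six, and a sporadic geproci set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of $\PP^3$ is geproci if its general projection to a plane is a complete intersection. The first nontrivial examples came from the unexpected cones of the root systems $D_4$ and $F_4$. Over $\CC$, only three nondegenerate examples other than grids and half grids have been known, and it has been asked whether there are more. We construct a fourth. It consists of the $120$ root lines of $E_8$, viewed in $\PP^3$ by means of a complex multiplication by $\ZZ[\frac{1+\sqrt{-7}}2]$. It has type $(10,12)$ and, in contrast with the earlier examples, its two defining curves are irreducible however they are chosen. The set comes from a general construction, in which a real reflection group of rank six acts on the Klein quadric. This construction also gives short proofs, with no machine computation, for the $D_4$, $F_4$, $H_4$, Klein and Penrose configurations, and it explains why their unexpected cones satisfy BMSS duality.
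\end{abstract}

\maketitle

\section{Introduction}

Harbourne, Migliore, Nagel and Teitler \cite{HMNT} extended the unexpected curves of \cite{CHMN} to higher dimension and asked where unexpected hypersurfaces come from. They found two sources. One is a cone construction over varieties of codimension two. The other is a list of root systems, found by computer, and they asked what is special about the members of that list.

The examples in $\PP^3$ turned out to have a remarkable property. A set $Z\subset\PP^3$ of $ab$ points is \emph{$(a,b)$-geproci} if its image under projection from a general point is the complete intersection of plane curves of degrees $a$ and $b$. Grids, that is, the intersections of $a$ skew lines with $b$ skew lines meeting all of them, are the obvious examples. The first others were the $D_4$ and $F_4$ configurations of \cite{HMNT}; see \cite{CM}. These two are \emph{half grids}: one of the two curves can be taken to be a union of lines. The paper \cite{PSS} and the memoir \cite{C+} give many more half grids.

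Beyond grids and half grids, just three nondegenerate geproci sets over $\CC$ appear in the literature \cite[\S2.4]{F}. They are the Penrose configuration of $40$ points \cite{C+}, the $H_4$ configuration of $60$ points \cite{WZ}, and a set of $120$ points which is a union of two copies of $H_4$ \cite{C+}. The introduction of \cite{C+} poses the following problem.

\begin{problem}\label{prob}
Are there other nondegenerate geproci sets which are neither grids nor half grids? Are there only finitely many, up to projective equivalence?
\end{problem}

The three known sets are assembled from smaller ones. The $H_4$ configuration is a union of two $(5,6)$-geproci sets, and the Penrose configuration is a union of two $(4,5)$-geproci sets; see \cite{WZ,C+}. So in all the examples known before, one of the two curves can be chosen reducible. One might therefore hope to classify geproci sets by taking them apart. Our main result answers the first question of Problem \ref{prob} and shows that this hope fails.

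\begin{theorem}\label{main}
There is a set $Z$ of $120$ points spanning $\PP^3$, forming one orbit of the alternating group $\Alt$, with the following properties. Here $P$ is a general point and $\pi_P$ is projection from $P$.
\begin{enumerate}
\item[(i)] $Z$ is $(10,12)$-geproci.
\item[(ii)] The curve of degree $10$ through $\pi_P(Z)$ is irreducible. So is every curve of degree $12$ through $\pi_P(Z)$ which does not contain it.
\item[(iii)] $Z$ is not a grid or a half grid, and it contains no copy of the $H_4$ configuration. In particular it is not projectively equivalent to any of the three sets above.
\item[(iv)] $Z$ admits an unexpected cone of each degree $d$ with $10\le d\le 19$.
\item[(v)] $Z$ is the set of complex lines spanned by the roots of $E_8$, for a complex structure on $\RR^8$ which makes the root lattice a module over $\ZZ[\frac{1+\sqrt{-7}}2]$.
\end{enumerate}
\end{theorem}

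We do not obtain a classification of geproci sets, and we have not been able to settle the second question of Problem \ref{prob}.

The method is to look for $Z$ in the Klein quadric of lines rather than in $\PP^3$. There, points and planes of $\PP^3$ both become planes, and a complete intersection made of planes yields a geproci set (\S\ref{cones}). Finite reflection groups of rank six act on the quadric, and their invariants supply such complete intersections (\S\ref{roots}). The root systems $D_4$, $F_4$ and $H_4$ arise in this way because they are groups of quaternions. The types $(3,4)$, $(4,6)$ and $(6,10)$ are degrees of invariants of $A_3$, $B_3$ and $H_3$. In \S\ref{new} we apply the construction to the symmetric group $\Sym$ and prove parts (i) and (v). In \S\ref{irred} we prove (ii) and (iii), using an eigenvalue bound. In \S\ref{bmss} we prove (iv) and BMSS duality, and \S\ref{open} lists some questions.

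The ingredients are classical. Rudnev \cite{R} used the two families of planes on the Klein quadric to count incidences between points and planes. The two eigenspace examples in \S\ref{roots} rest on an idea of Springer \cite{Sp}. The calculation in \S\ref{new} concerns the invariants of a subgroup of order $21$ of $SL_3$, and subgroups of $SL_3$ with complete intersection invariants were classified in \cite{WR}. We carry out the calculation directly.

\subsection*{Notation}
We work over $\CC$. Let $V=\CC^4$, $\PP^3=\PP(V)$ and $E=\Lambda^2V$. Let $q$ be the Pl\"ucker quadratic form, and let $Q=\{q=0\}\subset\PP(E)$ be the variety of lines in $\PP^3$. For a point $z$, let $\Pi_z\subset Q$ be the plane of lines through $z$, called an \emph{$\alpha$-plane}. For a plane $H$, let $\Pi^H\subset Q$ be the plane of lines in $H$, called a \emph{$\beta$-plane}. We use the same name for a plane in $Q$ and for the corresponding isotropic subspace of $E$.

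\section{Cones from the Klein quadric}\label{cones}

We recall some standard facts; see \cite[Chapter 6]{GH}. Every plane in $Q$ is an $\alpha$-plane or a $\beta$-plane, and every line in $Q$ lies in exactly one plane of each kind. Two distinct $\alpha$-planes meet in a point. The intersection $\Pi_z\cap\Pi^H$ is a line if $z\in H$, and is empty otherwise. The group $SO(E)$ preserves the two families of planes and acts on the $\alpha$-planes through $PGL(V)$. An orthogonal transformation of determinant $-1$ exchanges the two families.

The plane $\Pi_P$ is the target of the projection $\pi_P$, and $\pi_P(z)=\Pi_P\cap\Pi_z$. For a form $F$ on $E$, we write $F_P$ for its restriction to $\Pi_P$, and also for the curve that this restriction defines. The cone over this curve has equation $F(P\wedge x)=0$.

\begin{proposition}\label{criterion}
Let $F$ and $G$ be forms on $E$ of degrees $a$ and $b$. Suppose that the scheme $Y=Q\cap\{F=G=0\}$ has dimension two. Suppose also that it contains $ab$ distinct planes $\Pi_z$, $z\in Z$, and $ab$ distinct planes $\Pi^H$, $H\in\mathcal H$. Then:
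\begin{enumerate}
\item[(a)] $Y$ is the union of these planes, and each occurs with multiplicity one.
\item[(b)] For general $P$, the set $\pi_P(Z)$ is the complete intersection of $F_P$ and $G_P$.
\item[(c)] Each $H\in\mathcal H$ contains at most $a+b-1$ points of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme $Y$ is a complete intersection of degree $2ab$, which gives (a).

Let $P$ lie on no plane of $\mathcal H$ and on no line joining two points of $Z$. Then $\Pi_P$ misses every $\Pi^H$, so the common zeros of $F_P$ and $G_P$ are exactly the $ab$ distinct points of $\pi_P(Z)$. By B\'ezout's theorem the two curves meet transversally. This gives (b).

By adjunction, the conormal bundle $N^*$ of $\Pi^H$ in $Q$ has determinant $\mathcal O(-1)$. The differentials $dF$ and $dG$ are sections of $N^*(a)$ and $N^*(b)$. Hence $dF\wedge dG$ is a form of degree $a+b-1$ on $\Pi^H$. It vanishes exactly at the singular points of $Y$ on $\Pi^H$, so it is nonzero by (a). It vanishes on the line $\Pi_z\cap\Pi^H$ for each $z\in Z\cap H$, and these lines are distinct. This gives (c).
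\end{proof}

\section{Root system examples}\label{roots}

Let $W$ be a finite group generated by reflections of Euclidean space $\RR^6$, fixing no nonzero vector. Let $\Pi\subset\CC^6$ be a three-dimensional subspace which is isotropic for the complexified quadratic form. We identify $\CC^6$ with $(E,q)$ in such a way that $\Pi$ is an $\alpha$-plane. Define
\[
Z(W,\Pi)=\{z\in\PP^3 : \Pi_z=w\Pi\text{ for some }w\in W\}.
\]
This is an orbit of the rotation subgroup of $W$.

By Chevalley's theorem \cite{Ch}, the invariants of $W$ form a polynomial ring $\CC[q,f_1,\dots,f_5]$, with each $f_i$ homogeneous. The order of $W$ is the product of the degrees of the six generators, and the map $(q,f_1,\dots,f_5)\colon\CC^6\to\CC^6$ is finite.

Let $\Sigma\subset W$ be the stabilizer of $\Pi$. The subspace $\Pi$ contains no nonzero real vector, so $E=\Pi\oplus\overline\Pi$. Since $W$ is real, $\Sigma$ therefore acts faithfully on $\Pi$. It follows that
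\begin{equation}\label{fibre}
|\Sigma|\le\text{the number of points in a general fibre of }(f_1,\dots,f_5)|_\Pi .
\end{equation}

\begin{theorem}\label{machine}
Let $F,G\in\CC[f_1,\dots,f_5]$ be relatively prime in this ring, and homogeneous of degrees $a,b>0$ as forms on $E$. Suppose that $F$ and $G$ vanish on $\Pi$ and that $|\Sigma|\le|W|/2ab$. Then $F$, $G$ and the planes $w\Pi$ satisfy the hypotheses of Proposition \ref{criterion}. In particular $|\Sigma|=|W|/2ab$, and $Z(W,\Pi)$ is $(a,b)$-geproci.
\end{theorem}

\begin{proof}
The equations $F=G=0$ define a set of dimension three in $\CC^5$. Since the quotient map is finite, $Y=Q\cap\{F=G=0\}$ has dimension two. Its degree is $2ab$, and it contains the $|W|/|\Sigma|\ge2ab$ planes $w\Pi$. So there are exactly $2ab$ of these planes. A reflection exchanges the two families, so $ab$ of them lie in each family.
\end{proof}

Table \ref{tab} lists our applications of Theorem \ref{machine}. The first six rows recover known results. They are not needed for Theorem \ref{main}, and the last row is the subject of \S\ref{new}.

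\begin{table}[ht]
\begin{tabular}{lrrcl}
Type of $W$ & $|W|$ & $|\Sigma|$ & $(a,b)$ & $Z(W,\Pi)$\\ \hline
$A_3\times A_3$ & $576$ & $24$ & $(3,4)$ & $D_4$\\
$B_3\times B_3$ & $2304$ & $48$ & $(4,6)$ & $F_4$\\
$H_3\times H_3$ & $14400$ & $120$ & $(6,10)$ & $H_4$\\
$B_3\times H_3$ & $5760$ & $24$ & $(10,12)$ & two copies of $H_4$\\
$E_6$ & $51840$ & $648$ & $(5,8)$ & Penrose\\
$B_6$ & $46080$ & $384$ & $(6,10)$ & Klein\\
$A_6$ & $5040$ & $21$ & $(10,12)$ & Theorem \ref{main}
\end{tabular}
\medskip
\caption{Geproci sets from reflection groups of rank six.}\label{tab}
\end{table}

\subsection{The root systems $D_4$, $F_4$ and $H_4$}
Let $W_0$ have type $A_3$, $B_3$ or $H_3$. Its basic invariants are $|X|^2$, $g_a$ and $g_b$, where the degrees $(a,b)$ are $(3,4)$, $(4,6)$ or $(6,10)$ respectively. Take $W=W_0\times W_0$, acting on pairs $(X,X')$, and $\Pi=\{(X,iX)\}$. Then $\Sigma$ is the diagonal, of order $2ab=|W|/2ab$. Theorem \ref{machine} applies with
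\[
F=g_a(X')-i^ag_a(X),\qquad G=g_b(X')-i^bg_b(X).
\]

To identify the points, take $V$ to be the complexified quaternions. Then $E$ splits as $\CC^3\oplus\CC^3$, and the $\alpha$-plane of a unit quaternion is the graph of $i$ times the corresponding rotation. So $Z(W,\Pi)$ is the image in $\PP^3$ of the binary tetrahedral, octahedral or icosahedral group. Up to the lengths of the vectors, these groups are the root systems $D_4$, $F_4$ and $H_4$.

\subsection{A mixed product}
Keep the same $\Pi$, and let $W=W(B_3)\times W(H_3)$. Place the two factors in $O(3)$ so that their intersection is the tetrahedral rotation group times $\{\pm1\}$. This intersection is $\Sigma$, of order $24$. Its ring of invariants is $R\oplus Rt$, where $R=\CC[X]^{W(B_3)}$ and $t=\prod_{j<k}(X_j^2-X_k^2)$.

The icosahedral invariant $g_6$ is not in $R$, because the two reflection groups generate a dense subgroup of $O(3)$. So we may replace $t$ by $g_6$, and we get relations
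\[
g_{10}=r_{10}+r_4g_6,\qquad g_6^2=r_{12}+r_6g_6,\qquad r_j\in[R]_j .
\]
On $\Pi$ we have $g_6(X)=-g_6(X')$ and $g_{10}(X)=-g_{10}(X')$. Substituting gives relatively prime invariants $F$ and $G$, of degrees $10$ and $12$, which vanish on $\Pi$.

The resulting $120$ points form the product of the icosahedral and octahedral rotation groups. This set is a union of two copies of $H_4$, and also of five copies of $F_4$. These are the decompositions of the $120$-point set of \cite{C+} recorded in \cite[\S2.4]{F}.

\subsection{Eigenspaces}
The group $W(E_6)$ has degrees $2,5,6,8,9,12$. It contains an element $w$ of order three with no nonzero fixed vector, namely a Coxeter element of the subsystem $A_2^3$. Let $\Pi$ be an eigenspace of $w$. The invariants of degrees $2$, $5$ and $8$ vanish on $\Pi$. So the other three have no common zero on $\Pi\setminus\{0\}$, and \eqref{fibre} gives $|\Sigma|\le6\cdot9\cdot12$. Theorem \ref{machine} yields a $(5,8)$-geproci set.

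In the same way, $W(B_6)$ has degrees $2,4,\dots,12$ and contains an element $w$ with $w^2=-1$. Its eigenspaces yield a $(6,10)$-geproci set.

In both cases $w$ acts on $\PP^3$ as a complex reflection whose root is the point given by $\Pi$. The two sets are the root configurations of the Shephard--Todd groups $G_{32}$ and $G_{31}$, that is, the Penrose and Klein configurations.

\section{A new configuration}\label{new}

Let $W=\Sym$ permute the coordinates $x_j$, $j\in\ZZ/7$, on the hyperplane $\sum x_j=0$ in $\CC^7$. The basic invariants are the power sums $p_2,\dots,p_7$, and $q=p_2$. Put $\zeta=e^{2\pi i/7}$, and let $\Pi$ be the subspace
\[
x_j=u\zeta^j+v\zeta^{2j}+w\zeta^{4j},\qquad (u,v,w)\in\CC^3 .
\]
It is preserved by the $21$ permutations $j\mapsto cj+d$ with $c\in\{1,2,4\}$.

On $\Pi$, the power sum $p_r$ is $7$ times the sum of those terms $u^kv^lw^m$ of $(u+v+w)^r$ with $k+2l+4m\equiv0\pmod 7$. There are no such terms for $r=1,2$. So $\Pi$ lies in the hyperplane and is isotropic. Define a new set of basic invariants, of degrees $3,4,5,6,7$, by
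\[
T=\frac{p_3}{42},\quad A=\frac{p_4}{28},\quad B=\frac{p_5}{70},\quad
C=\frac{p_6}{42}-15T^2,\quad D=\frac{p_7}{7}-105\,TA .
\]
Listing the terms for $3\le r\le 7$ shows that on $\Pi$ we have
\begin{gather*}
T=uvw,\qquad A=uv^3+vw^3+wu^3,\qquad B=u^3v^2+v^3w^2+w^3u^2,\\
C=u^5v+v^5w+w^5u,\qquad D=u^7+v^7+w^7 .
\end{gather*}

\begin{lemma}\label{relations}
The following forms, of degrees $10$ and $12$, vanish on $\Pi$ and are relatively prime in $\CC[T,A,B,C,D]$:
\begin{align*}
F&=TD-AC+B^2-AT^2,\\
G&=C^2-BD+A^3-5ABT+3T^2C+9T^4 .
\end{align*}
Moreover, the stabilizer $\Sigma$ of $\Pi$ is the group of order $21$ above.
\end{lemma}

\begin{proof}
Put $y_1=uv^3$, $y_2=vw^3$ and $y_3=wu^3$, with elementary symmetric functions $e_1,e_2,e_3$. Let $S=y_1^2y_2+y_2^2y_3+y_3^2y_1$. On $\Pi$ we have
\[
e_1=A,\quad e_2=TB,\quad e_3=T^4,\quad S=T^2C,\quad y_1^3y_2+y_2^3y_3+y_3^3y_1=T^3D .
\]
For arbitrary $y_1,y_2,y_3$ there are the identities
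\begin{gather*}
y_1^3y_2+y_2^3y_3+y_3^3y_1=e_1S-e_2^2+e_1e_3,\\
S^2-(e_1e_2-3e_3)S+e_2^3+e_1^3e_3-6e_1e_2e_3+9e_3^2=0 .
\end{gather*}
The second is the quadratic equation whose roots are $S$ and its image under a transposition. The first identity, divided by $T^2$, says that $F=0$ on $\Pi$. The second, divided by $T^3$, says that
\[
TC^2-ABC+3T^3C+B^3+A^3T-6ABT^2+9T^5=0 .
\]
The left side is $TG+BF$. Hence $G=0$ on $\Pi$.

The polynomial $F$ is linear in $D$ with relatively prime coefficients, so it is irreducible. Setting $T=B=C=0$ gives $F=0$ and $G=A^3$, so $F$ does not divide $G$.

Finally, consider a general point of $\Pi$. The values of $T$, $A$ and $B$ determine the set $\{y_1,y_2,y_3\}$. The value of $C$ then determines its ordering up to a cyclic shift. Once the ordering is fixed, we have $u^7=y_3^3y_1/T^3$, $w=y_3/u^3$ and $v=T/uw$. So a general fibre has at most $3\cdot7$ points, and \eqref{fibre} gives $|\Sigma|\le21$.
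\end{proof}

From now on $Z=Z(\Sym,\Pi)$, and $\mathcal H$ is the set of planes of $\PP^3$ whose $\beta$-planes lie in the orbit of $\Pi$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
We have $21=5040/(2\cdot10\cdot12)$. By Lemma \ref{relations} and Theorem \ref{machine}, the set $Z$ is $(10,12)$-geproci. It is an orbit of $\Alt$, with stabilizer $\Sigma$.

An $\Alt$-invariant point, line or plane of $\PP^3$ would give a proper invariant subspace of $E$. Since $E$ is irreducible under $\Alt$, the set $Z$ spans $\PP^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(v)]
We use the following fact from \cite[p.~10]{At}. The double cover $2.\Alt$ acts faithfully and linearly on a lattice of rank four over $\ZZ[\frac{1+\sqrt{-7}}2]$ whose underlying Euclidean lattice is $E_8$. Let $V'$ be the resulting four-dimensional complex representation. Then $\Lambda^2V'$ is a nontrivial six-dimensional representation of $\Alt$. So it is isomorphic to $E$, and the isomorphism respects the quadratic forms up to a scalar.

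Let $g\in2.\Alt$ be the lift of order seven of $j\mapsto j+1$. It permutes the $120$ pairs of opposite roots, and $7\nmid120$, so it fixes a root $r$. The characteristic polynomial of $g$ on $V'$ has coefficients in $\QQ(\sqrt{-7})$. So the eigenvalues of $g$ on $V'/\CC r$ are $\zeta,\zeta^2,\zeta^4$ or their conjugates. These are also its eigenvalues on $r\wedge V'$.

Thus $r\wedge V'$ is either $\Pi$ or the image of $\Pi$ under $j\mapsto-j$. After composing our identification with this permutation if necessary, we may assume that it is $\Pi$. Then $Z$ is the orbit of $[r]$. It has $120$ elements, so it consists of all the root lines.
\end{proof}

\section{The cones are irreducible}\label{irred}

We start with the curve of degree ten.

\begin{lemma}\label{Firr}
For general $P$, the curve $F_P$ is reduced and irreducible. The threefold $\mathcal X=Q\cap\{F=0\}$ is irreducible.
\end{lemma}

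\begin{proof}
The curves $F_P$ and $G_P$ meet transversally. So $F_P$ is reduced, its components partition $Z$, and a component of degree $e$ contains $12e$ points. There are finitely many partitions of $Z$, and each occurs for a constructible set of points $P$. So one partition occurs for all general $P$. It is $\Alt$-invariant, because $F$ is.

As $\Alt$ is transitive on $Z$, all components have the same degree, and their number $k$ divides $10$. Also, $k$ is the index of a subgroup of $\Alt$ containing $\Sigma$. Since $\Sigma$ is the normalizer in $\Alt$ of a Sylow $7$-subgroup, Sylow's theorem gives $k\equiv1\pmod7$. Hence $k=1$.

Each component of $\mathcal X$ is cut out on $Q$ by a form, and these forms restrict to factors of $F_P$. So $\mathcal X$ has only one component.
\end{proof}

The curves of degree twelve need more work, since symmetry alone does not prevent one of them from splitting. We will compare two estimates for the way a subset of $Z$ is distributed among the planes of $\mathcal H$. The first says that every subset is distributed rather evenly.

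\begin{lemma}\label{spectral}
Each $H\in\mathcal H$ contains exactly $21$ points of $Z$, and each point of $Z$ lies on exactly $21$ planes of $\mathcal H$. Let $Z_1\subset Z$ have $120p$ points, and put $t_H=|Z_1\cap H|$. Then, as $H$ ranges over $\mathcal H$, the numbers $t_H$ have mean $21p$ and variance at most $49\,p(1-p)$.
\end{lemma}

\begin{proof}
Let $\Omega\cong\Sym/\Sigma$ be the set of $240$ planes in the orbit of $\Pi$. Take $\Pi'\in\Omega$ and a transposition $\tau$. The plane $\tau\Pi'$ belongs to the other family. It meets $\Pi'$, because $\tau$ fixes a hyperplane. So the corresponding point and plane of $\PP^3$ are incident.

The nontrivial elements of $\Sigma$ move at least six letters, while a product of two transpositions moves at most four. Hence the $21$ planes $\tau\Pi'$ are distinct. By Proposition \ref{criterion}(c), there are no other incidences. This proves the first assertion and gives the mean.

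For a function $f$ on $\Omega$, put $(Mf)(\Pi')=\sum_\tau f(\tau\Pi')$. The self-adjoint operator $M$ is the action of the sum of all transpositions on the permutation representation $\CC[\Omega]$. On the irreducible representation $S^\lambda$, this sum acts as the sum of the contents of the boxes of $\lambda$ \cite[I.7, Example 7]{M}. The values are
\[
\begin{array}{c|cccccccc}
\lambda&(7)&(6,1)&(5,2)&(5,1,1)&(4,3)&(4,2,1)&(3,3,1)&(4,1,1,1)\\ \hline
&21&14&9&7&6&3&1&0
\end{array}
\]
and their negatives for the conjugate partitions.

The multiplicity of $S^\lambda$ in $\CC[\Omega]$ is the dimension of its space of $\Sigma$-invariants. Since $\Sigma\subset\Alt$, conjugate partitions have equal multiplicities. Since $-1$ is not a square modulo $7$, the group $\Sigma$ is transitive on unordered pairs of letters. The permutation representation on pairs is $S^{(7)}\oplus S^{(6,1)}\oplus S^{(5,2)}$. So $S^{(6,1)}$, $S^{(5,2)}$ and their conjugates do not occur in $\CC[\Omega]$. The trivial and sign representations occur once each, and together they are spanned by the indicator functions of the two families. Therefore $\|Mf\|\le7\|f\|$ whenever $f$ has sum zero on each family.

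Take $f$ to be $1-p$ on $Z_1$, $-p$ on $Z\setminus Z_1$, and zero on the $\beta$-planes. Then $\|f\|^2=120\,p(1-p)$ and $(Mf)(\Pi^H)=t_H-21p$. The bound on the variance follows.
\end{proof}

The second estimate says that a subset cut out by a curve would be distributed unevenly. It comes from moving the centre of projection into a plane of $\mathcal H$.

\begin{lemma}\label{gap}
Let $1\le e\le6$. Suppose that $Z_1\subset Z$ has $10e$ points and that its general projection lies on a curve of degree $e$. Then for each $H\in\mathcal H$, either $t_H\le e$ or $t_H\ge e+9$.
\end{lemma}

\begin{proof}
Let $h$ be the equation of $H$, and let $P_0$ be a general point of $H$. Projection from $P_0$ is injective on $Z$ and maps $H$ to the line $h=0$. The point $P_0$ lies on no other plane of $\mathcal H$. By Proposition \ref{criterion}(a), the common zeros of $F_{P_0}$ and $G_{P_0}$ are this line and the $99$ points of $\pi_{P_0}(Z\setminus H)$.

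Write $F_{P_0}=h^kF'$ and $G_{P_0}=h^lG'$, where $k,l\ge1$ and $h$ divides neither $F'$ nor $G'$. Then $F'$ and $G'$ are relatively prime, so $99\le(10-k)(12-l)$. This forces $k=l=1$. Thus $\pi_{P_0}(Z\setminus H)$ is a complete intersection of type $(9,11)$. In particular, it lies on no curve of degree less than $9$.

For a form of degree $e$ in $x$, being a cone with vertex $P$ and vanishing on $Z_1$ are linear conditions, with coefficients polynomial in $P$. So there is a nonzero bihomogeneous polynomial $K(P,x)$, of degree $e$ in $x$, which satisfies these conditions for every $P$. We may assume that it has no factor involving $P$ alone. Then $K(P_0,x)\ne0$.

Suppose that $t_H>e$. Then the plane curve defined by $K(P_0,x)$ contains the line $h=0$. So for $P_0\in H$ we can write $K(P_0,x)=h(x)K'(P_0,x)$, where $K'$ has degree $e-1$ in $x$.

We claim that $K'$ and $F'$ have no common component for general $P_0\in H$. Let $\mathcal X^\circ$ be the set of lines $L\in\mathcal X$ not contained in $H$. It is irreducible of dimension three, by Lemma \ref{Firr}. Consider the closed subset of those $L\in\mathcal X^\circ$ on which $K'(L\cap H,\,\cdot\,)$ vanishes identically. If the claim fails, this subset contains a one-parameter family of lines through a general point of $H$. So it has dimension three and equals $\mathcal X^\circ$. But $\mathcal X^\circ$ contains the line joining $P_0$ to each point of $Z\setminus H$. So $\pi_{P_0}(Z\setminus H)$ lies on a curve of degree $e-1<9$, a contradiction. This proves the claim.

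The points of $\pi_{P_0}(Z_1\setminus H)$ lie on both $F'$ and $K'$. By B\'ezout's theorem, $10e-t_H\le9(e-1)$. That is, $t_H\ge e+9$.
\end{proof}

\begin{proposition}\label{small}
Let $1\le e\le6$. A subset of $Z$ whose general projection lies on a curve of degree $e$ has fewer than $10e$ points.
\end{proposition}

\begin{proof}
Otherwise there is such a subset $Z_1$ with exactly $10e$ points. In the notation of Lemma \ref{spectral}, $p=e/12$, so the numbers $s_H=t_H-e$ have mean $21p-12p=9p$. By Lemma \ref{gap}, $s_H^2\ge9s_H$ for every $H$. Hence their variance is at least
\[
81p-(9p)^2=81\,p(1-p).
\]
Since $0<p<1$, this contradicts Lemma \ref{spectral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The only curve of degree $10$ through $\pi_P(Z)$ is $F_P$, and it is irreducible by Lemma \ref{Firr}.

A curve of degree $12$ through $\pi_P(Z)$ which does not contain $F_P$ meets $F_P$ transversally, exactly in $\pi_P(Z)$. If it is reducible, it has a component of some degree $e\le6$, and this component contains $10e$ of the points. Suppose that this happens for a Zariski dense set of points $P$. There are finitely many choices for $e$ and for the subset $Z_1$, so one choice occurs for a dense set of $P$. The existence of a cone of degree $e$ with vertex $P$ through $Z_1$ is a closed condition on $P$. So such a cone exists for all $P$, contrary to Proposition \ref{small}. This proves (ii).

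By (ii), neither of the two curves can be a union of lines, so $Z$ is not a grid or a half grid. The general projection of the $60$ points of $H_4$ lies on a sextic, so Proposition \ref{small} shows that $Z$ contains no copy of $H_4$. This distinguishes $Z$ from the set of $120$ points in \cite{C+}. The other two known sets have fewer points.
\end{proof}

\section{Unexpectedness and BMSS duality}\label{bmss}

Following \cite{HMNT}, a finite set $Z'\subset\PP^3$ \emph{admits an unexpected cone} of degree $d$ if, for general $P$,
\[
\dim[I_{Z'}\cap I_P^d]_d>\max\Big\{0,\ \dim[I_{Z'}]_d-\binom{d+2}{3}\Big\}.
\]
Theorem \ref{main}(iv) is a special case of the next statement. For grids and many other geproci sets, unexpected cones were found in \cite{CM,C+}.

\begin{proposition}\label{unexp}
An $(a,b)$-geproci set $Z'$ which spans $\PP^3$, with $a\le b$, admits an unexpected cone of every degree $d$ with $a\le d\le a+b-3$.
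\end{proposition}

\begin{proof}
Choose vectors representing the points of $Z'$. Let $\mathcal B_j\subset\CC^{Z'}$ be the space of values of forms of degree $j$. Let $\mathcal A_j\subset\mathcal B_j$ be the space of values of those which are cones with vertex $P$. Then
\[
\dim[I_{Z'}\cap I_P^d]_d=\binom{d+2}2-\dim\mathcal A_d,\qquad
\dim[I_{Z'}]_d-\binom{d+2}3=\binom{d+2}2-\dim\mathcal B_d .
\]
The first number is positive for $d\ge a$. So it suffices to show that $\mathcal A_d\ne\mathcal B_d$.

Put $k=a+b-3$. We use the Cayley--Bacharach theorem for the complete intersection $\pi_P(Z')$; see \cite{EGH}. It gives nonzero constants $c_z$ such that, for $0\le j\le k$, the spaces $\mathcal A_j$ and $\mathcal A_{k-j}$ are orthogonal complements under the pairing $\sum_zc_zf(z)g(z)$.

Let $\ell$ be a linear form with $\ell(P)\ne0$. If $\mathcal A_d=\mathcal B_d$, then $\ell\mathcal A_{d-1}\subset\mathcal A_d$. So $\ell$ is orthogonal to all products of elements of $\mathcal A_{d-1}$ and $\mathcal A_{k-d}$. These products span $\mathcal A_{k-1}$, so $\ell\in\mathcal A_1$. Thus $\ell$ agrees on $Z'$ with a linear form vanishing at $P$. The difference is a nonzero linear form vanishing on $Z'$, which is a contradiction.
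\end{proof}

Question 4.2 of \cite{HMNT}, prompted by an observation in \cite{BMSS}, asks whether the equation of an unexpected cone is unchanged up to sign when the vertex and the running point are exchanged. That paper records this symmetry for $D_4$ and $F_4$. The Klein quadric shows where it comes from.

\begin{corollary}
For each set in Table \ref{tab}, the unexpected cone of degree $a$ is unique. Its reduced bihomogeneous equation $F^*(P,x)$ has bidegree $(a,a)$ and satisfies $F^*(x,P)=(-1)^aF^*(P,x)$.
\end{corollary}

\begin{proof}
The cone is unique because $a<b$, and it is defined by $F(P\wedge x)$. This polynomial has no factor involving $P$ alone. Indeed, such a factor would make $F$ vanish on every line meeting some surface, hence on all of $Q$. So $F^*(P,x)=F(P\wedge x)$, and the result follows from $x\wedge P=-P\wedge x$.
\end{proof}

\section{Open Problems}\label{open}

We close with some questions suggested by the construction.

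\begin{enumerate}
\item Are there only finitely many geproci sets in $\PP^3$ over $\CC$ which are nondegenerate and neither grids nor half grids?
\item Is the set of Theorem \ref{main} the only nondegenerate geproci set whose two curves are irreducible for every choice?
\item Which pairs $(W,\Pi)$ satisfy the hypotheses of Theorem \ref{machine}? Do unions of several orbits of planes give further examples?
\item For which complex multiplications on the lattice $E_8$ do the roots give a geproci set in $\PP^3$?
\end{enumerate}

\end{document}
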